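# Exact Supersolid Ground States at a Pinned Superfluid-Solid Interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupling to the phonons of a wall has been proposed as a way to make a superfluid supersolid at its boundary. The evidence so far consists of a linear instability, a one-mode ansatz, and numerics in a box holding one period. Here we study the Gross–Pitaevskii ground state of a condensate with contact interactions in the thermodynamic limit, with no ansatz, for both a thin layer and a half-space. With gapless phonons the interface phase separates and no Bragg peak survives. Any phonon gap, such as that produced by pinning the solid to a substrate, instead gives a modulation of intrinsic wavelength at strong enough coupling. If the pinning is sufficiently anisotropic or the sample is narrow, we prove that the ground state is uniform below a sharp threshold and an exactly periodic supersolid above it, with no restriction to small amplitudes. In the weakly pinned half-space the supersolid appears discontinuously, strictly below the previously predicted threshold.

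---

A supersolid carries frictionless flow through a density pattern that it has formed by itself [1]. In dipolar condensates, the period of this pattern is set by the interatomic interaction [2]. Showing that such a pattern is the ground state of an infinite system is difficult even in Gross–Pitaevskii theory. Lewin and Nam proved that the uniform state stops being a ground state at high density for a broad class of nonlocal interactions, but left periodicity open, even in one dimension [3].

Coquinot, Alhyder, Cappellaro and Lemeshko recently proposed that the phonons of an adjacent solid can produce the pattern [4]. They derived a linear instability criterion and described the modulated state with a single cosine. For a Bose-Einstein condensate (BEC) with contact interactions, however, their first unstable wavelength is the size of the box, and their numerical ground state contains one period. This leaves open whether a large interface crystallizes.

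Our approach draws on work on microstructure. A long-range repulsion breaks macroscopic domains into a pattern [5], and an elastic foundation supplies such a repulsion [6]. Periodicity has been proved in one dimension [7–9], notably by reflection arguments. In higher dimensions, stripes have been obtained by slicing [10], in thin domains [11], and by Fourier comparison [12]. These theorems concern a scalar two-phase order parameter, with either a symmetry between the phases or a small parameter. We borrow the ideas of reflection and slicing, and adapt them to a condensate that has no such symmetry and extends away from the interface.

In this article, the solid is an elastic sheet $\Sigma$ at $z=0$, periodic in a box of area $A=L_xL_y$. It has in-plane displacement $\mathbf u$ and density modulation $\phi=-\nabla\cdot\mathbf u$. The condensate has density $\rho=|\psi|^2$ and forms either a 2D layer of thickness $\theta$ or a 3D half-space. We measure lengths in healing lengths $\xi$, densities in $n_0=\mu/g$, energies in $\mu n_0\xi^3$, and the coupling $\alpha$ in $\sqrt{K_{\rm sol}g\xi}$, where $K_{\rm sol}$ is the stiffness of the solid. At fixed chemical potential,

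$$
E=\int_V\Big[|\nabla\psi|^2+\tfrac12(\rho-1)^2\Big]+\int_\Sigma\Big[W(\phi)-\alpha\phi\rho+\tfrac G2(\nabla\times\mathbf u)^2+\tfrac k2u_x^2+\tfrac{k_\perp}2u_y^2\Big].\tag{1}
$$

The shear modulus $G\ge0$ is arbitrary. We use the saturating elastic law of Ref. [4]: $W(0)=0$ and $W'(\phi)=\phi_m\,\mathrm{artanh}(\phi/\phi_m)$, with $|\phi|\le\phi_m$.

The only new terms are the last two, which pin the sheet to a substrate. They open phonon gaps $\omega_x=\sqrt k\,c/\xi$ and $\omega_y=\sqrt{k_\perp}\,c/\xi$, with $c$ the speed of sound. The energy remains invariant under continuous translations of the fields, and the uniform state has $E=0$.

We set $b=\alpha\phi_m$ and $\beta=b+2\alpha^2M^2$, and define:

| | 2D layer | 3D half-space |
|---|---|---|
| $\int_V$ | $\theta\int d^2r$ | $\int d^2r\int_0^\infty dz$ |
| $\kappa(q)$ | $\theta(q^2+2)$ | $\sqrt{q^2+2}$ |
| $M$ | $\sqrt{1+b/\theta}$ | $b/\sqrt2+\sqrt{1+b^2/2}$ |
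| $\rho_-$ | $\max(0,1-b/\theta)$ | $M^{-2}$ |
| $\Gamma$ | $1/\theta$ | $2(\beta+\sqrt{1+\beta^2})$ |
| $L_c$ | $2\pi/\sqrt{1+\beta/\theta}$ | $2\pi/\sqrt{1+\beta^2}$ |

Every ground state has a constant phase and obeys $\rho_-\le\rho\le M^2$. All proofs are given in the Supplemental Material.

A small modulation of wavevector $q$ along $x$ lowers the energy when $\alpha$ exceeds $\alpha_c(q)$, where

$$
\alpha_c(q)^2=\tfrac12\kappa(q)\Big(1+\frac{k}{q^2}\Big).\tag{2}
$$

For $k=0$ this is the criterion of Ref. [4]. For $k>0$ the minimum $\alpha_c=\min_q\alpha_c(q)$ is reached at a nonzero wavevector: $q^4=2k$ in 2D and $q^2=(k+\sqrt{k^2+16k})/2$ in 3D.

We first treat the gapless solid of Ref. [4]. Let $\rho_{\mathbf q}$ denote the Fourier coefficients of the density on $\Sigma$.

**Theorem 1.** *Let $k=k_\perp=0$ and $L=\max(L_x,L_y)$. For every $\alpha$ and $q_0>0$ there is a constant $C$, independent of the box, such that every ground state obeys*

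$$
\sum_{|\mathbf q|\ge q_0}|\rho_{\mathbf q}|^2\le CL^{-1/2}.\tag{3}
$$

*As $L\to\infty$, the energy per area tends to that of at most two macroscopic domains. This limit is negative exactly when $\alpha>\alpha_0$, with $\alpha_0$ given by Eq. (S9). In 2D, $\alpha_0=\sqrt\theta$. In 3D, $\alpha_0$ is strictly smaller than the linear threshold $2^{-1/4}$.*

For a contact BEC on a gapless solid, the modulation found in Ref. [4] is therefore phase separation in a finite box. A crystal requires an additional ingredient.

We now take $0<k\le k_\perp$. The inequality $\alpha_c(|\mathbf q|)<\alpha M$ defines a bounded ring $\mathcal R$ of wavevectors, which stays away from $\mathbf q=0$. Let $q_+$ be its outer radius, and set $P=\alpha(M^2-\rho_-)$. Our main result holds under the condition

$$
k_\perp>k_c\equiv2\alpha^2M^2\,\Gamma\cosh^2(P/\phi_m)\qquad\text{or}\qquad L_y<L_c.\tag{4}
$$

The first alternative allows any width. The second allows isotropic pinning. Both $k_c$ and $L_c$ are finite and positive at every $\alpha>0$, and neither depends on $k$, $G$ or the box.

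**Theorem 2.** *In both geometries there is a threshold $\alpha_*$, independent of $k_\perp$, $G$ and the box, with*

$$
\max\Big\{\alpha_0,\ \frac{\alpha_c}{M|_{\alpha=\alpha_c}}\Big\}\le\alpha_*\le\alpha_c,\qquad\lim_{k\to0}\alpha_*=\alpha_0.\tag{5}
$$

*Under condition (4), every ground state is independent of $y$, and the following statements hold.*

*(a) For $\alpha<\alpha_*$, the ground state is uniform in every box.*

*(b) For $\alpha>\alpha_*$, the infimum $\mathcal E_*$ of the energy per area over all $L_x$ is negative and attained. Every state attaining it, called an optimal crystal, is exactly periodic in $x$. The minimal period $a$ of its interfacial density obeys*

$$
\frac{2\pi}{q_+}<a\le\frac{2C_1}{|\mathcal E_*|},\qquad C_1=\frac{\alpha^2M^2q_+^2}{\kappa(0)}\,\phi_m^{1/2}\Big(\frac Pk\Big)^{3/2}.\tag{6}
$$

*If $L_x$ is a multiple of such a period, all ground states are optimal crystals.*

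*(c) For $\alpha>\alpha_*$ and arbitrary lengths $L_x\to\infty$, every sequence of ground states, translated arbitrarily, has a subsequence converging locally uniformly to an optimal crystal.*

*(d) For $\alpha_*<\alpha<\alpha_c$, every optimal crystal has $\max\rho>\alpha_c^2/\alpha^2$.*

The idea is to cut the system wherever the displacement vanishes. Each resulting cell can be continued by mirror reflection at no energy cost, so the best cell generates a ground state. Kinetic energy excludes very short cells, and pinning excludes very long ones.

Equation (5) also shows when the linear criterion is reliable. As $\phi_m\to0$, $M\to1$ and the criterion becomes exact. In the weakly pinned half-space, on the other hand, $\alpha_*<2^{-1/4}<\alpha_c$. The crystal then forms below every linear threshold, and by (d) its amplitude jumps at the transition.

It remains to establish superfluidity. As in Refs. [1,4,13], we define the superfluid density along an in-plane unit vector $\mathbf e$ by the cost of a phase twist in the ground-state density:

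$$
n_s=\min_{\chi\ \rm periodic}\frac1A\int_{V'}\rho\,|\mathbf e+\nabla\chi|^2,\qquad n=\frac1A\int_{V'}\rho,\qquad f_s=\frac{n_s}{n}.\tag{7}
$$

Here $V'$ is the 2D layer, or a slab $0<z<L_z$ of the half-space.

**Theorem 3.** *Let $0<k\le k_\perp$ and $\alpha>\alpha_*$, without assuming (4). For all large $L_x$, every ground state obeys*

$$
\sum_{\mathbf q\in\mathcal R}|\rho_{\mathbf q}|^2\ge\frac{|\mathcal E_*|}{\alpha^2},\qquad f_s\ge\frac{\rho_-}{M^2},\tag{8}
$$

*where $\mathcal E_*<0$ is the optimal stripe energy per area. In 3D, $n-n_s\le2b$ for every $L_z$, and $\psi-1=O(e^{-\sqrt2z})$. In both geometries, optimal crystals have $0<f_s<1$ along $x$ and $f_s=1$ along $y$.*

The bound on $f_s$ holds for arbitrarily small $L_z$. The modulated layer is thus superfluid in its own right, and the order parameter is uniform in the bulk.

As an illustration, take a half-space with $\alpha=0.9$, $\phi_m=5/9$ and $k=10^{-2}$. The formulas above give $\alpha_c\approx0.88$, $M^2=2$, $f_s\ge1/4$ and $k_c\approx1.6\times10^3$. For $c=50$ m/s and $\xi=6.3$ nm, as in Ref. [4], a gap $\hbar\omega_y$ slightly above $0.2$ meV is sufficient.

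In conclusion, a contact BEC forms a true interfacial supersolid on a pinned solid satisfying (4), and forms none on a gapless one. These results hold within zero-temperature mean-field theory and do not cover the nonlocal interactions of helium. For a wide, isotropically pinned sheet we have proved a modulation of intrinsic wavelength, but not its periodicity. We have also not excluded that several optimal crystals coexist at the same parameters.

---

# Supplemental Material

## 1. Model

We write $\|\cdot\|_V$ and $\|\cdot\|_\Sigma$ for $L^2$ norms, and $C$ for constants independent of the box. The function $W$ is even, with $W''\ge1$ and $W=\phi^2/2+O(\phi^4)$. Its Legendre transform is $W^*(p)=\phi_m^2\ln\cosh(p/\phi_m)$, with derivative $\tau(p)=\phi_m\tanh(p/\phi_m)$. Periodicity of $\mathbf u$ implies $\int_\Sigma\phi=0$.

### 1.1 Response of the superfluid

Replacing $\psi$ by $|\psi|$ cannot raise the energy, so we first take $\psi\ge0$. For an interfacial potential $B(\mathbf r)$, define

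$$
E_B[\psi]=\int_V\Big[|\nabla\psi|^2+\tfrac12(\rho-1)^2\Big]-\int_\Sigma B\rho .
$$

This functional is strictly convex in $\rho$, so its nonnegative minimizer $\psi_B$ is unique.

For constant $B$, write the minimum per area as $-B-H(B)$. In 2D, $\psi_B^2=\max(0,1+B/\theta)$, and

$$
H(B)=\frac{B^2}{2\theta}\quad(B\ge-\theta),\qquad H(B)=-B-\frac\theta2\quad(B<-\theta).
$$

In 3D we complete the square on each vertical line, as in wetting theory [14]. With $s=\psi|_{z=0}$,

$$
\int_0^\infty\Big[(\partial_z\psi)^2+\tfrac12(\psi^2-1)^2\Big]dz\ge\frac{\sqrt2}{3}(s^3-3s+2),\tag{S1}
$$

with equality when $\partial_z\psi=(1-\psi^2)/\sqrt2$. Subtracting $Bs^2$ and minimizing gives $s=B/\sqrt2+\sqrt{1+B^2/2}$ and

$$
H(B)=\frac{B^3}{3}+\frac{2\sqrt2}{3}\Big[\Big(1+\frac{B^2}{2}\Big)^{3/2}-1\Big].\tag{S2}
$$

In both geometries $H$ is convex, with $H(0)=H'(0)=0$.

Ground states of Eq. (1) exist by the direct method. Indeed, $\phi$ is bounded, $W$ is convex, and the pinning bounds $\mathbf u$ in $L^2$. The volume energy dominates the coupling, in 3D by Eq. (S1), and the map $\psi\mapsto\psi|_\Sigma$ is compact into $L^2(\Sigma)$. Without pinning, one minimizes directly over $\phi$ of zero mean and takes $\mathbf u$ curl-free.

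Next, let $B_1\le B_2$, with minimizers $\psi_1,\psi_2$. Then

$$
E_{B_1}[\min(\psi_1,\psi_2)]+E_{B_2}[\max(\psi_1,\psi_2)]=E_{B_1}[\psi_1]+E_{B_2}[\psi_2]-\int_\Sigma(B_2-B_1)(\psi_1^2-\psi_2^2)_+ .
$$

Hence $\min(\psi_1,\psi_2)$ minimizes $E_{B_1}$, and uniqueness gives $\psi_1\le\psi_2$. A ground state minimizes $E_B$ with $B=\alpha\phi\in[-b,b]$. Therefore

$$
\psi_{-b}\le\psi\le\psi_b,\qquad\rho_-\le\rho\le M^2.\tag{S3}
$$

The state $\psi\equiv0$ has positive energy, so the strong maximum principle gives $\psi>0$. A complex ground state therefore has a constant phase, which we set to zero.

### 1.2 Response of the pinned solid

For $k,k_\perp>0$ and a given interfacial density, the optimal $\mathbf u$ is unique by strict convexity. Let $\phi_1,\phi_2$ be optimal for $\rho_1,\rho_2$. Since $W''\ge1$, using $\mathbf u_2$ in the first problem costs at least $\|\phi_1-\phi_2\|_\Sigma^2/2$, and conversely. Adding the two inequalities gives $\|\phi_1-\phi_2\|^2_\Sigma\le\alpha\int_\Sigma(\rho_1-\rho_2)(\phi_1-\phi_2)$, so

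$$
\|\phi_1-\phi_2\|_\Sigma\le\alpha\|\rho_1-\rho_2\|_\Sigma.\tag{S4}
$$

Let $E_\Sigma$ be the surface part of Eq. (1). For any periodic $\sigma\in H^1(\Sigma)$, we have $W(\phi)\ge(\alpha\rho-\sigma)\phi-W^*(\alpha\rho-\sigma)$. We drop the shear term, integrate $-\sigma\phi$ by parts, and complete the squares in $\mathbf u$:

$$
E_\Sigma\ge-\int_\Sigma\Big[W^*(\alpha\rho-\sigma)+\frac{(\partial_x\sigma)^2}{2k}+\frac{(\partial_y\sigma)^2}{2k_\perp}\Big].\tag{S5}
$$

For a density $\rho(x)\in[\rho_-,M^2]$, let $\sigma[\rho]$ be the unique minimizer of $\int[W^*(\alpha\rho-\sigma)+\sigma'^2/2k]\,dx$. It obeys

$$
\sigma''=-k\,\tau(\alpha\rho-\sigma).\tag{S6}
$$

The displacement $\mathbf u=(u,0)$ with $u=\sigma'/k$ has $\phi=\tau(\alpha\rho-\sigma)$ and gives equality in Eq. (S5). It is therefore the optimal displacement.

Truncating $\sigma$ to $[\alpha\rho_-,\alpha M^2]$ cannot raise its functional, so $\sigma$ lies in this interval, whose length is $P$. In particular $|\alpha\rho-\sigma|\le P$, and in this range $\Lambda^{-1}\le\tau'\le1$ with $\Lambda=\cosh^2(P/\phi_m)$.

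For two such densities, the differences obey $\delta\sigma''=-kt\,(\alpha\,\delta\rho-\delta\sigma)$, where $t(x)\in[\Lambda^{-1},1]$. Multiplying by $\delta\sigma$ and integrating gives $\int t\,\delta\sigma^2\le\alpha\int t\,\delta\sigma\,\delta\rho$. By Cauchy–Schwarz,

$$
\int\delta\sigma^2\,dx\le\Lambda\alpha^2\int\delta\rho^2\,dx.\tag{S7}
$$

## 2. Phase separation on a gapless solid

Let $J(\phi)=W(\phi)-H(\alpha\phi)$, and let $\mathcal E_0$ be the value at $\phi=0$ of its convex envelope on $[-\phi_m,\phi_m]$. We minimize all terms except the in-plane gradient separately above each point of $\Sigma$. Since $\phi$ has zero mean,

$$
E\ge\|\nabla_\parallel\psi\|_V^2+\int_\Sigma J(\phi)\ge\|\nabla_\parallel\psi\|_V^2+A\mathcal E_0.\tag{S8}
$$

The value $\mathcal E_0$ is attained by mixing at most two values $\phi_\pm$. Take $L=L_x$, place these values on two strips, and use the profiles $\psi_{\alpha\phi_\pm}$, interpolated over a unit width at the two walls. This trial state has $E\le A\mathcal E_0+CL_y$. Consequently $E/A\to\mathcal E_0$, and ground states obey $\|\nabla_\parallel\psi\|_V^2\le CA/L$.

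Let $w$ be the part of $\rho$ with in-plane wavevectors $|\mathbf q|\ge q_0$. Then

$$
\|w\|_V^2\le\frac{4M^2}{q_0^2}\|\nabla_\parallel\psi\|^2_V\le\frac{CA}{L}.
$$

This proves Eq. (3) in 2D. In 3D, $E\le0$ bounds the volume energy by $bM^2A$, so $\|\partial_zw\|_V^2\le CA$. The trace inequality $\|w\|_\Sigma^2\le2\|w\|_V\|\partial_zw\|_V$ then gives Eq. (3).

Because $J(0)=J'(0)=0$, we have $\mathcal E_0=0$ exactly when $J\ge0$. Since $H(\alpha\phi)$ is nondecreasing in $\alpha$, this holds exactly for $\alpha\le\alpha_0$, where

$$
\alpha_0=\max\{\alpha:\ W(\phi)\ge H(\alpha\phi)\ \text{for all }|\phi|\le\phi_m\}.\tag{S9}
$$

In 2D, $H(B)\le B^2/2\theta$ with equality near $B=0$, so $\alpha_0=\sqrt\theta$. In 3D, $H(B)=B^2/\sqrt2+B^3/3+O(B^4)$. At $\alpha=2^{-1/4}$ this gives $J=-\alpha^3\phi^3/3+O(\phi^4)$, which is negative for small $\phi>0$. Hence $\alpha_0<2^{-1/4}$, and Theorem 1 is proved.

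## 3. Supersolid instability on a pinned solid

### 3.1 A nonlinear lower bound

Consider any state with $0\le\psi\le M'$, where $M'\ge1$. Since $|\nabla\rho|\le2M'|\nabla\psi|$, its volume energy is at least

$$
\frac1{4M'^2}\int_V\big[|\nabla\rho|^2+2(\rho-1)^2\big]\ge\frac{A}{4M'^2}\sum_{\mathbf q\ne0}\kappa(q)|\rho_{\mathbf q}|^2.
$$

In 3D the last step uses $\int_0^\infty(|f'|^2+\kappa^2|f|^2)\,dz\ge\kappa|f(0)|^2$. We also have $W\ge\phi^2/2$, $k_\perp\ge k$ and $|\phi_{\mathbf q}|\le q|\mathbf u_{\mathbf q}|$. Thus

$$
\frac EA\ge\sum_{\mathbf q\ne0}\Big[\frac{\kappa(q)}{4M'^2}|\rho_{\mathbf q}|^2-\alpha|\rho_{\mathbf q}||\phi_{\mathbf q}|+\frac12\Big(1+\frac k{q^2}\Big)|\phi_{\mathbf q}|^2\Big].
$$

Minimizing each term over $|\rho_{\mathbf q}|$ gives

$$
\frac EA\ge\sum_{\mathbf q\ne0}\frac{\alpha_c(q)^2-\alpha^2M'^2}{\kappa(q)}\,|\phi_{\mathbf q}|^2.\tag{S10}
$$

Minimizing instead over $|\phi_{\mathbf q}|$, with $M'=M$, leaves negative terms only on $\mathcal R$:

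$$
\frac EA\ge-\frac{\alpha^2}{2}\sum_{\mathbf q\in\mathcal R}|\rho_{\mathbf q}|^2.\tag{S11}
$$

### 3.2 Threshold

Call a state *striped* if it is independent of $y$ and has $\mathbf u=(u(x),0)$. Let $\mathcal E(L)\le0$ be the minimal energy per area of striped states of period $L$, and set $\mathcal E_*=\inf_L\mathcal E(L)$. Section 1 applies to the minimizers of this restricted problem.

As an infimum of affine functions, $\mathcal E_*$ is concave in $\alpha$. It is nonpositive and vanishes at $\alpha=0$. It therefore vanishes on an interval $[0,\alpha_*]$ and is negative beyond it.

For $\alpha<\alpha_*$, suppose that a nonuniform striped state has zero energy. Its terms other than the coupling have a positive sum, so $\int_\Sigma\phi\rho>0$. A slightly larger $\alpha$ would make its energy negative, which is a contradiction. The uniform state is thus the only striped minimizer.

For the upper bound in Eq. (5), take $\phi=\epsilon'\cos qx$ and $\psi=1+\epsilon\,e^{-\kappa(q)z}\cos qx$, omitting the exponential in 2D. To second order,

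$$
\frac EA=\frac\kappa2\epsilon^2-\alpha\epsilon\epsilon'+\frac14\Big(1+\frac k{q^2}\Big)\epsilon'^2.
$$

This can be made negative when $\alpha>\alpha_c(q)$, so $\alpha_*\le\alpha_c$.

Conversely, Eq. (S10) gives $\mathcal E_*=0$ when $\alpha M\le\alpha_c$, and $M$ increases with $\alpha$. Equation (S8) remains valid with pinning, so $\alpha_*\ge\alpha_0$. For $\alpha>\alpha_0$, the two-domain state of Sec. 2 has negative energy at some fixed $L$, and it still does for small $k$. This completes Eq. (5).

Finally, Eq. (S10) with $M'=\max(1,\sup\psi)$ shows that negative energy requires $\alpha M'>\alpha_c$. This proves Theorem 2(d).

## 4. Exact ground state

### 4.1 Reduction to stripes

Let $(\psi,\mathbf u)$ be an unrestricted ground state. For every test function $v$,

$$
\int_V\big[\nabla\psi\cdot\nabla v+(\psi^3-\psi)v\big]=\alpha\int_\Sigma\phi\psi v.
$$

Let $\delta$ denote the change under a translation by $\eta$ along $y$. We subtract this equation from its translate and choose $v=\delta\psi$. We have $v\,\delta(\psi^3-\psi)\ge-v^2$, and Eq. (S4) gives $\|\delta\phi\|_\Sigma\le2\alpha M\|v\|_\Sigma$. Therefore

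$$
\|\nabla v\|_V^2\le\|v\|_V^2+\beta\|v\|_\Sigma^2.
$$

In 2D, $\|v\|_\Sigma^2=\|v\|_V^2/\theta$. In 3D, if $v\neq0$, set $r=\|\partial_zv\|_V/\|v\|_V$. The trace inequality gives $\|v\|_\Sigma^2\le2r\|v\|_V^2$, so

$$
0\le\|\nabla_\parallel v\|_V^2\le(1+2\beta r-r^2)\|v\|_V^2 .
$$

This forces $r\le\beta+\sqrt{1+\beta^2}$, and the bracket is at most $1+\beta^2$. In both geometries we obtain

$$
\|v\|_\Sigma^2\le\Gamma\|v\|_V^2,\qquad\|\nabla_\parallel v\|_V\le\frac{2\pi}{L_c}\|v\|_V.\tag{S12}
$$

*Narrow sample.* The function $v$ has zero mean in $y$, so $\|\partial_yv\|_V\ge(2\pi/L_y)\|v\|_V$. If $L_y<L_c$, Eq. (S12) forces $v=0$ for every $\eta$.

*Anisotropic pinning.* On each line of fixed $y$, choose $\sigma(\cdot,y)=\sigma[\rho(\cdot,y,0)]$. Equations (S7) and (S12) give

$$
\|\delta\sigma\|_\Sigma^2\le4\Lambda\alpha^2M^2\Gamma\|v\|_V^2\le2k_c\,\eta^2\|\partial_y\psi\|_V^2.
$$

Thus $\sigma\in H^1(\Sigma)$, with $\|\partial_y\sigma\|_\Sigma^2\le2k_c\|\partial_y\psi\|^2_V$.

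Insert this $\sigma$ in Eq. (S5). On each slice, the terms without $y$ derivatives, together with those of the volume energy, equal the energy of a striped state. Hence

$$
E\ge A\,\mathcal E(L_x)+\Big(1-\frac{k_c}{k_\perp}\Big)\|\partial_y\psi\|_V^2.\tag{S13}
$$

Striped trial states give $E\le A\,\mathcal E(L_x)$. If $k_\perp>k_c$, it follows that $\partial_y\psi=0$.

In either case $\psi$ is independent of $y$, and Sec. 1.2 shows that the optimal displacement is $(u(x),0)$. Every ground state is therefore striped. With Sec. 3.2, this proves Theorem 2(a).

### 4.2 Cells and reflection

The rest of Sec. 4 concerns striped states with $\alpha>\alpha_*$, and energies are per unit width.

Take a minimizer of period $L$ with negative energy. Then $u\not\equiv0$. Since $u=\sigma'/k$ has zero mean, it changes sign. Call the connected components of $\{u\ne0\}$ *cells*, and let $E_I$ be the energy located above a cell $I$. On $Z=\{u=0\}$ we have $\phi=0$ almost everywhere, so $E_Z\ge0$.

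Extend a cell by reflecting $\psi$ evenly and $u$ oddly about both ends. Both fields remain continuous, because $u$ vanishes at the ends. The field $\phi=-u'$ is reflected evenly, so the energy density is reflected as well. We obtain an admissible state of period $2|I|$, and hence

$$
E_I\ge\mathcal E(2|I|)\,|I|\ge\mathcal E_*|I|.\tag{S14}
$$

Apply Eq. (S10) to this reflected state, with $M'=M$. Its wavevectors are multiples of $\pi/|I|$, and only those below $q_+$ can contribute negatively. It follows that

$$
E_I\ge0\quad\text{if }|I|\le\pi/q_+,\qquad E_I\ge-\frac{\alpha^2M^2q_+^2}{\kappa(0)}\int_Iu^2\quad\text{always}.\tag{S15}
$$

The last integral is bounded independently of the length of the cell. Since $u=\sigma'/k$ has one sign on $I$, we have $\int_I|u|\le P/k$. Since $|u'|\le\phi_m$ and $u$ vanishes at the ends, the graph of $|u|$ lies above a triangle of area $\max_Iu^2/\phi_m$. Thus $\max_Iu^2\le\phi_mP/k$ and $\int_Iu^2\le\phi_m^{1/2}(P/k)^{3/2}$, which gives

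$$
E_I\ge-C_1.\tag{S16}
$$

### 4.3 Existence and periodicity of optimal crystals

For a minimizer of period $L$, let $T$ and $U$ be the averages per area of the $(\partial_x\psi)^2$ and $ku^2/2$ terms. Since $\mathcal E(L)\le0$, both lie in $[0,bM^2]$. The stretched state $\psi(x/\lambda,z)$, $\lambda u(x/\lambda)$ gives

$$
\mathcal E(\lambda L)\le\mathcal E(L)+(\lambda^{-2}-1)T+(\lambda^2-1)U.\tag{S17}
$$

Hence $\mathcal E(L)$ is continuous.

Choose $L_j$ with $\mathcal E(L_j)\to\mathcal E_*$ and $\mathcal E(L_j)\le\mathcal E_*/2$. Because $E_Z\ge0$, some cell $I_j$ of the corresponding minimizer has $E_{I_j}\le\mathcal E(L_j)|I_j|$. Equations (S14)–(S16) give

$$
\mathcal E(2|I_j|)\le\mathcal E(L_j),\qquad\frac\pi{q_+}<|I_j|\le\frac{2C_1}{|\mathcal E_*|}.
$$

The infimum may therefore be taken over a compact interval, where it is attained.

Now let $(\psi,u)$ be any state with energy per area $\mathcal E_*$. Summing Eq. (S14) over cells shows that every cell has $E_I=\mathcal E_*|I|$. Fix one cell. Its reflected extension $(\tilde\psi,\tilde u)$ also has energy per area $\mathcal E_*$. It is therefore a minimizer and solves the Euler–Lagrange equations. The two states agree on $I$, and so do the fields $\sigma=\alpha\rho-W'(\phi)$. We claim that they agree everywhere.

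- In 2D, $(\psi,\sigma)$ solves the smooth system formed by Eq. (S6) and
$$\theta\psi''=\theta(\psi^3-\psi)-\alpha\,\tau(\alpha\psi^2-\sigma)\,\psi .$$
Uniqueness for ordinary differential equations proves the claim.

- In 3D, $\psi$ and $\tilde\psi$ are bounded solutions of $\Delta\psi=\psi^3-\psi$ in $z>0$. Such solutions are real analytic [15]. They agree on $I\times(0,\infty)$, and hence throughout the half-plane. Uniqueness for Eq. (S6) then gives $u=\tilde u$.

The displacement thus alternates in sign on successive intervals of length $|I|$, and its minimal period is $a=2|I|$. Any translation preserving the interfacial density also preserves $u$, by uniqueness of the elastic response. So $a$ is also the minimal period of that density.

Equations (S15) and (S16), with $E_I=\mathcal E_*|I|$, give Eq. (6). If $L_x$ is a multiple of $a$, repeating the crystal gives $\mathcal E(L_x)=\mathcal E_*$. This proves Theorem 2(b).

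### 4.4 Thermodynamic limit

At $L=a$, the right side of Eq. (S17) must be minimal at $\lambda=1$. Hence $T=U$, and

$$
\mathcal E(\lambda a)\le\mathcal E_*+T(\lambda-\lambda^{-1})^2.
$$

Write an arbitrary $L\ge a$ as $N\lambda a$, with $N=\lfloor L/a\rfloor$ and $1\le\lambda\le1+1/N$. Repeating the stretched crystal $N$ times gives

$$
0\le X_L\equiv L\,[\mathcal E(L)-\mathcal E_*]\le\frac{4bM^2L}{N^2}=O(1/L).\tag{S18}
$$

For a minimizer, $X_L$ is the sum of the nonnegative excesses $E_I-\mathcal E_*|I|$ and $E_Z-\mathcal E_*|Z|$. By Eq. (S15), the set $Z$ and the cells with $|I|\le\pi/q_+$ have total length at most $X_L/|\mathcal E_*|$. By Eq. (S16), no cell is longer than $(C_1+X_L)/|\mathcal E_*|$.

For large $L$ and any choice of origin, the interval $[0,1]$ therefore meets a cell $I_L$ whose length lies in a fixed compact subset of $(0,\infty)$. The excess energy of this cell tends to zero.

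The functions $\psi$ are bounded and solve an elliptic equation with bounded source and, in 3D, bounded Neumann data. By standard elliptic estimates they are uniformly Hölder continuous up to $\Sigma$ and locally bounded in $H^1$. By Eq. (S6), the fields $\sigma$ are then locally precompact in $C^2$. Along a subsequence, $(\psi,u,\phi)$ converges locally uniformly to a solution of the same equations, and $I_L$ converges to an interval $I$.

The limiting $u$ vanishes at the ends of $I$, and lower semicontinuity gives $E_I\le\mathcal E_*|I|$. The reflected extension of the limit from $I$ is therefore an optimal crystal. The uniqueness arguments of Sec. 4.3 identify it with the limit everywhere. This proves Theorem 2(c).

## 5. Superfluid phase stiffness and superfluid fraction

Whether or not condition (4) holds, Eq. (S18) gives $E/A\le\mathcal E(L_x)\le\mathcal E_*/2$ for a ground state with large $L_x$. Equation (S11) then yields the first inequality of Eq. (8).

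The in-plane average of $|\mathbf e+\nabla\chi|^2$ is at least 1 for every periodic $\chi$. By Eq. (S3),

$$
n_s\ge\frac1A\int_{V'}\psi_{-b}^2,\qquad n\le\frac1A\int_{V'}\psi_b^2,
$$

so $f_s\ge\rho_-/M^2$.

In 3D the two profiles obey $\psi'=(1-\psi^2)/\sqrt2$, so they approach 1 as $e^{-\sqrt2z}$. The same equation gives

$$
n-n_s\le\int_0^\infty(\psi_b^2-\psi_{-b}^2)\,dz=\sqrt2\,(M-M^{-1})=2b.
$$

For an optimal crystal, $\rho$ is periodic and strictly positive. Therefore $f_s\ge\min\rho/\max\rho>0$, independently of the number of periods.

Finally, $f_s=1$ exactly when $\chi=0$ minimizes Eq. (7), that is, when $\mathbf e\cdot\nabla\rho=0$ in $V'$. This holds along $y$. It fails along $x$, because the interfacial density is not constant. Theorem 3 follows.
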